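\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\too}{\longrightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Dec}{\mathcal{D}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\code}{\mathscr{C}}
\newcommand{\Frag}{\mathscr{F}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\Cliff}{\mathrm{Cliff}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
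\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Elementary proofs for GKP codes]{Encodings, gates, and decoding of GKP codes:\\ elementary proofs of the theorems of Mayrand and Royer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mayrand and Royer proved that a Gottesman--Kitaev--Preskill code has an asymptotically isometric encoding, that Gaussian unitaries realize exactly its Clifford group, and that its optimal failure probability under weak Gaussian noise is determined to first order by its shortest logical displacements. We give short proofs of these theorems for codes of arbitrary type. The failure probability is computed by pairing off the errors in a ball. This needs no analysis of the maximum likelihood decoder and no lattice sums, and it gives an exponentially small relative error. The Clifford theorem follows from an averaging identity and a computation with transvections, in place of theorems of Margulis, Borel--Harish-Chandra, and Brasch.
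\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A Gottesman--Kitaev--Preskill (GKP) code \cite{GKP} stores finitely many qudits in $n$ oscillators. It is specified by a lattice $\Lambda \subset \R^{2n}$ contained in its symplectic dual $\Lambda^\perp$, together with a choice of phases, or equivalently by a complex abelian variety with an ample line bundle. Mayrand and Royer \cite{MR} developed this correspondence and proved three main results, concerning the encoding, the logical gates, and the probability of a decoding failure.

The purpose of this paper is to prove these results more simply, with no additional hypotheses. The proofs for gates and for decoding take a different route from those of \cite{MR}. The proof for the encoding is a shortened form of the original Fourier argument. No result of \cite{MR} is used. The background needed is classical and is listed in Section \ref{sec:prelim}.

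\subsection{Summary of results}

We describe the three theorems in turn, together with what changes in each proof and where the ideas come from.

\subsubsection{The encoding}

Ideal code states are tempered distributions. They become square-integrable after applying $E_\beta = e^{-\beta \hat n}$, where $\hat n$ is the total number operator. The first result is \cite[Theorem 5.2]{MR}.

\begin{theorem}[Theorem \ref{thm:iso}]
Up to an explicit scalar, $E_\beta$ maps the code space isometrically into $L^2(\R^n)$ with error $O(e^{-a/\beta})$ as $\beta \to 0$, for some $a>0$.
\end{theorem}

The original proof periodizes a Gaussian, applies Poisson summation, and estimates a lattice sum. We integrate one Fourier series against the Gaussian instead. An extension of the theorem to hybrid systems is given by Chakraborty and Albert \cite{CA}.

\subsubsection{Logical gates}

The second result is \cite[Theorem 6.2]{MR}.

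\begin{theorem}[Theorem \ref{thm:cliff}]
The Gaussian unitaries that normalize the stabilizer group act unitarily on the code space, and the operators they induce are exactly the Clifford gates.
\end{theorem}

There are two difficulties. The first is unitarity, since code states do not lie in $L^2(\R^n)$. In \cite{MR} it is deduced from the finiteness of the abelianization of $\Sp(\Lambda)$, using theorems of Borel--Harish-Chandra and Margulis. We obtain it from a formula for the inner product that does not involve the complex structure. This formula is the classical unfolding of Poincar\'e series. Averaging of this kind underlies Rieffel's modules \cite{Rieffel} and is applied to stabilizer codes in \cite{CA}.

The second difficulty is the surjectivity of $\Sp(\Lambda) \to \Sp(\Lambda^\perp/\Lambda)$, for which \cite{MR} quotes Brasch \cite{Brasch}. We prove it by observing that transvections lift, and that the usual proof that they generate the symplectic group of a field or local ring \cite{Artin,Klingenberg} adapts to finite symplectic abelian groups. Other generators for these groups appear in \cite{KT}. The passage from a lattice symmetry to a logical gate, by means of a correcting displacement, is due to earlier authors; see \cite{BFC}, and also \cite{CA,LO}. The description of passive gates in \cite[Theorem 6.6]{MR} follows as Corollary \ref{cor:passive}.

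\subsubsection{Decoding}

Let $\ell$ be the minimal length of a vector in $\Lambda^\perp \setminus \Lambda$, and let $N$ be the number of such vectors of length $\ell$. The third result is \cite[Theorem 7.6]{MR}, which has the longest proof of the three.

\begin{theorem}[Theorem \ref{thm:noise}]
The optimal failure probability under Gaussian displacement noise of variance $\sigma^2$ satisfies
\[
\Frag_\sigma(\Lambda) \sim \frac{2N\sigma}{\ell\sqrt{2\pi}} \exp\Big(-\frac{\ell^2}{8\sigma^2}\Big) \quad \text{as } \sigma \to 0.
\]
\end{theorem}

The original proof identifies the maximum likelihood decoder through a periodized Gaussian, estimates that function near the midpoints of the shortest vectors, and locates the decision boundary there up to $o(\sigma^2)$. A separate sum over $\Lambda^\perp \setminus \Lambda$ gives the upper bound.

Our proof rests on one observation. In a ball of radius slightly larger than $\ell/2$, each error can be confused with at most one other. Every decoder fails on at least one member of each such pair, and the decoder that chooses the shortest error fails only on the less likely member. This gives both bounds at once, for every radially nonincreasing noise density.

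The focus on midpoints is already present in \cite{MR}, and the shortest-error decoder is standard \cite{CEA}. Lower bounds from pairs of hypotheses are a familiar tool in communication theory \cite{Forney}, where the union bound for a finite signal constellation is known to be asymptotically sharp \cite{Swaszek}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} contains the definitions and the classical background. Sections \ref{sec:iso}, \ref{sec:cliff}, and \ref{sec:noise} prove the three theorems and are independent of one another. Section \ref{sec:noise} uses only the two lattices $\Lambda \subset \Lambda^\perp$ and can be read first.

\subsection{Notation and conventions}

Normalizations agree with those of \cite{MR}. We give $V = \R^n \times \R^n$ its euclidean metric, the complex coordinate $x - iy$, and the symplectic form $E((x,y),(x',y')) = x\cdot y' - y \cdot x'$. A lattice $\Lambda \subset V$ has covolume $\det(\Lambda)$, euclidean dual $\Lambda^*$, and symplectic dual $\Lambda^\perp = \{\mu \in V: E(\mu,\Lambda) \subset \Z\}$. We write $\Sch$ and $\Sch'$ for the Schwartz functions and tempered distributions on $\R^n$. The symbol $(\psi,h)$ denotes the $L^2$ inner product, linear in $\psi$, as well as its extension to $\Sch' \times \Sch$.

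\section{Preliminaries: translations, the Bargmann transform, and GKP codes}\label{sec:prelim}

This section sets up the objects that appear in the three theorems. The facts quoted here can be found in \cite{Bargmann,BL,Folland,Grochenig}.

\subsection{Translations and Gaussian unitaries}

The translation operators $T_{(x,y)} = \exp(-i\sqrt{2\pi}(y\cdot \hat q - x \cdot \hat p))$ on $L^2(\R^n)$ satisfy
\begin{equation}\label{eq:weyl}
T_uT_v = e^{-\pi i E(u,v)}T_{u+v} = e^{-2\pi i E(u,v)}T_vT_u .
\end{equation}
For $h,h' \in \Sch$, the function $v \mapsto (T_vh,h')$ is rapidly decreasing.

For each $M \in \Sp(V)$, the metaplectic representation provides a unitary operator $Q_M$, unique up to a phase, with $Q_MT_vQ_M^{-1} = T_{Mv}$. A \defn{Gaussian unitary} with \defn{linear part} $M$ is an operator $U = \alpha T_uQ_M$ with $\alpha \in \U(1)$ and $u \in V$. It satisfies
\begin{equation}\label{eq:conj}
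UT_vU^{-1} = e^{-2\pi i E(u,Mv)}T_{Mv}.
\end{equation}
Gaussian unitaries preserve $\Sch$, and they act on $\Sch'$ by the rule $(U\psi,Uh) = (\psi,h)$; see \cite[Chapters 1 and 4]{Folland}.

\subsection{The Bargmann transform}

Let $\gamma(r) = \pi^{-n/4}e^{-|r|^2/2}$. For $\psi \in \Sch'$ and $v \in V$, put $\wt\psi(v) = (T_v\psi,\gamma)$. We use the following properties \cite{Bargmann}; see also \cite[Chapters 3 and 11]{Grochenig}.
\begin{enumerate}[label={\textup{(B\arabic*)}}]
\item\label{B1} The function $\wt\psi$ has polynomial growth. It is rapidly decreasing if $\psi \in \Sch$, and it lies in $L^2(V)$ if and only if $\psi \in L^2(\R^n)$. For $(\psi, h)$ in $\Sch' \times \Sch$ or in $L^2 \times L^2$, we have
\[
(\psi,h) = \int_V \wt\psi\,\overline{\wt h}\,dv.
\]
\item\label{B2} We have $\wt\psi(v) = e^{-\pi|v|^2/2}f(v)$ with $f$ entire. The operator $E_\beta = e^{-\beta\hat n}$, for $\beta>0$, replaces $f(v)$ by $f(e^{-\beta}v)$.
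\end{enumerate}
In the normalization of \cite{MR}, the Bargmann transform of $\psi$ is $\pi^{n/2}f$.

\subsection{GKP codes}

\begin{definition}
A \defn{GKP code} consists of a lattice $\Lambda \subset V$ of rank $2n$ with $\Lambda \subset \Lambda^\perp$, and a map $\nu : \Lambda \to \U(1)$ with $\nu(\lambda+\mu) = \nu(\lambda)\nu(\mu)e^{\pi i E(\lambda,\mu)}$. The operators $S_\lambda = \nu(\lambda)^{-1}T_\lambda$, for $\lambda \in \Lambda$, form its \defn{stabilizer group}. Its \defn{code space} $\code$ is the space of $\psi \in \Sch'$ fixed by every $S_\lambda$.
\end{definition}

We fix a GKP code from now on. By \eqref{eq:weyl}, the function $\wt{S_\lambda\psi}(v)$ equals $\wt\psi(v+\lambda)$ times a phase that does not depend on $\psi$. Hence
\begin{equation}\label{eq:shift}
\wt{S_\lambda\varphi}(v)\,\overline{\wt{S_\lambda\psi}(v)} = \wt\varphi(v+\lambda)\,\overline{\wt\psi(v+\lambda)} \qquad \text{for all } \varphi,\psi \in \Sch'.
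\end{equation}
In particular, $\wt\varphi\,\overline{\wt\psi}$ is $\Lambda$-periodic when $\varphi,\psi \in \code$. The inner product on $\code$ is defined by
\begin{equation}\label{eq:inner}
\ip{\varphi,\psi} = \int_{V/\Lambda} \wt\varphi\,\overline{\wt\psi}\,dv .
\end{equation}

The finite group $K = \Lambda^\perp/\Lambda$ carries the nondegenerate alternating form $E \bmod \Z$, and $\Sp(K)$ denotes the group of automorphisms preserving it. The operators $\alpha T_\mu|_\code$, with $\alpha \in \U(1)$ and $\mu \in \Lambda^\perp$, form the \defn{Heisenberg group} $\Heis \subset \U(\code)$. By \eqref{eq:weyl}, we have $\Heis/\U(1) = K$. The \defn{Clifford group} $\Cliff$ is the normalizer of $\Heis$ in $\U(\code)$. It is also the normalizer of the Pauli group $\{h \in \Heis : h^{2m} = 1\}$, where $m$ is the exponent of $K$, because that group and the scalars generate $\Heis$.

Let $X = V/\Lambda$, and let $L$ be the ample line bundle on $X$ defined by $E$ and $\nu$. The Bargmann transform identifies $\code$ with the space $H^0(X,L)$ of theta functions, and \eqref{eq:inner} with its usual inner product. Thus $\code$ has finite dimension $d_1\cdots d_n$, where $d_1 \mid \cdots \mid d_n$ is the type of $L$, and $\Heis$ acts irreducibly on it \cite[Sections 3.2 and 6.4]{BL}.

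An \defn{encoding} is a unitary map $\Enc : \C^{d_1}\otimes\cdots\otimes\C^{d_n} \to \code$ carrying the standard Heisenberg group to $\Heis$. It therefore carries the standard Clifford group to $\Cliff$, so we may state all results on $\code$ itself.

\section{Asymptotic isometry}\label{sec:iso}

The finite-energy encodings are the maps $\Enc_\beta = E_\beta \circ \Enc$. Since $\Enc$ is unitary, their asymptotic isometry amounts to the following statement.

\begin{theorem}\label{thm:iso}
For $\psi \in \code$, we have $E_\beta\psi \in L^2(\R^n)$ for all $\beta>0$, and $E_\beta\psi \to \psi$ in $\Sch'$ as $\beta \to 0$. There is $a>0$ such that, uniformly in $\varphi,\psi \in \code$,
\[
\ip{\varphi,\psi} = (1-e^{-2\beta})^n\det(\Lambda)\,(E_\beta\varphi,E_\beta\psi) + O(e^{-a/\beta})\|\varphi\|\|\psi\| \quad \text{as } \beta \to 0 .
\]
\end{theorem}

\begin{proof}
By \ref{B2},
\[
\wt{E_\beta\psi}(v) = e^{-\pi(1-e^{-2\beta})|v|^2/2}\,\wt\psi(e^{-\beta}v).
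\]
The first two assertions follow from \ref{B1} and dominated convergence.

The smooth periodic function $\wt\varphi\,\overline{\wt\psi}$ has an absolutely convergent Fourier series $\sum_{\xi \in \Lambda^*} c_\xi e^{2\pi i \xi\cdot w}$, with $c_0 = \ip{\varphi,\psi}/\det(\Lambda)$. Put $t = e^{2\beta}-1$. Using \ref{B1} and substituting $w = e^{-\beta}v$, we get
\[
(1-e^{-2\beta})^n(E_\beta\varphi,E_\beta\psi)
= \int_V \wt\varphi(w)\overline{\wt\psi(w)}\; t^ne^{-\pi t|w|^2}\,dw
= \sum_{\xi \in \Lambda^*} c_\xi\, e^{-\pi|\xi|^2/t}.
\]
This differs from $c_0$ by at most $e^{-\pi\delta^2/t}\sum|c_\xi|$, where $\delta$ is the minimal length of a nonzero vector of $\Lambda^*$. Since $t \le 4\beta$ for small $\beta$, we may take $a = \pi\delta^2/4$. Applying this to the finitely many pairs of vectors from an orthonormal basis of $\code$ gives uniformity.
\end{proof}

\section{Clifford gates}\label{sec:cliff}

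Let $\Nor$ be the group of Gaussian unitaries that normalize the stabilizer group. Its elements preserve $\code$. It is the image of the normalizer in the extended metaplectic group used in \cite{MR}, since the real Heisenberg group is a normal subgroup of the latter and acts faithfully.

\begin{theorem}\label{thm:cliff}
The action of $\Nor$ on $\code$ is unitary, and its image is $\Cliff$.
\end{theorem}

We prove unitarity first, then show that symmetries of $K$ lift to symmetries of $\Lambda$, and finally combine the two.

\subsection{Averaging over the stabilizer group}

For $h \in \Sch$, set
\[
\Pi h = \sum_{\lambda \in \Lambda} S_\lambda h.
\]
The series converges absolutely against every test function, so it defines a tempered distribution. This distribution is fixed by every $S_\lambda$ and therefore lies in $\code$.

\begin{proposition}\label{prop:unitary}
We have $\ip{\psi,\Pi h} = (\psi,h)$ for all $\psi \in \code$ and $h \in \Sch$. Consequently, $\Nor$ acts unitarily on $\code$.
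\end{proposition}

\begin{proof}
Let $P$ be a fundamental parallelepiped for $\Lambda$. Since $\psi = S_\lambda\psi$, equation \eqref{eq:shift} and \ref{B1} give
\[
\ip{\psi,\Pi h}
= \sum_{\lambda \in \Lambda}\int_P \wt{S_\lambda\psi}\;\overline{\wt{S_\lambda h}}\,dv
= \sum_{\lambda \in \Lambda}\int_{P+\lambda} \wt\psi\,\overline{\wt h}\,dv
= (\psi,h).
\]
The sum and the integral can be interchanged because $\wt h$ is rapidly decreasing.

It follows that no nonzero $\psi \in \code$ is orthogonal to $\Pi\Sch$. As $\code$ is finite-dimensional, $\Pi\Sch = \code$. Conjugation by $U \in \Nor$ permutes the $S_\lambda$, so $U\Pi = \Pi U$ and
\[
\ip{U\psi,U\Pi h} = \ip{U\psi,\Pi Uh} = (U\psi,Uh) = (\psi,h) = \ip{\psi,\Pi h}. \qedhere
\]
\end{proof}

\subsection{Transvections}

Let $A$ be a finite abelian group with a nondegenerate alternating form $e : A \times A \to \Q/\Z$. Suppose that $w \in A$ is killed by a positive integer $q$. For $z \in A$, we can then write $e(z,w) = b_q(z,w)/q$ with $b_q(z,w) \in \Z/q\Z$. The \defn{transvection}
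\[
\tau_{w,q}(z) = z + b_q(z,w)\,w
\]
preserves $e$. Since $b_q(w,w) = 0$, its $c$-th power is $z \mapsto z + c\,b_q(z,w)w$ for every $c \in \Z$.

\begin{lemma}\label{lem:gen}
The transvections generate $\Sp(A)$.
\end{lemma}

\begin{proof}
We argue by induction on $|A|$, the case $A = 0$ being trivial. Let $G$ be the group generated by the transvections. Choose a prime $p$ dividing $|A|$, let $A_p$ be the $p$-primary part of $A$, let $q$ be its exponent, and write $b = b_q$. Call $z,z' \in A_p$ \emph{linked} if $b(z,z')$ is a unit, that is, if it is nonzero modulo $p$. Then:
\begin{itemize}
\item[$(*)$] If $z$ and $z'$ are linked, some element of $G$ sends $z$ to $z'$ and fixes every $a \in A$ with $b(a,z) = b(a,z')$.
\end{itemize}
Indeed, $\tau_{z'-z,q}^{\,c}$ does this when $c\,b(z,z') = 1$.

Take $x \in A_p$ of order $q$. By nondegeneracy, $(q/p)x$ pairs nontrivially with some $y \in A_p$. Then $b(x,y)$ is a unit, and after rescaling $y$ we have $b(x,y) = 1$. Given $g \in \Sp(A)$, we multiply it on the left by elements of $G$ until it fixes $x$ and $y$.

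One of $y$, $gy$, and $y + gy$ is linked to both $x$ and $gx$. Indeed, $b(x,y) = b(gx,gy) = 1$, so if the first two fail then $b(gx,y) \equiv b(x,gy) \equiv 0 \pmod p$ and the third succeeds. Applying $(*)$ twice, we may assume that $gx = x$.

Now $b(x,\cdot)$ takes the value $1$ on each of $gy$, $x+y$, and $y$, so the moves $(*)$ between these elements fix $x$. If $gy$ is linked to $y$, one move sends $gy$ to $y$. Otherwise $x+y$ is linked to both, because $b(x+y,y) = 1$ and $b(x+y,gy) = 1 + b(y,gy)$, and two moves suffice. We may therefore also assume that $gy = y$.

Let $A'$ be the orthogonal complement of $\{x,y\}$. For every $z \in A$, we have $z - b(z,y)x + b(z,x)y \in A'$. Hence $A$ is generated by $x$, $y$, and $A'$, and $e$ is nondegenerate on $A'$. Moreover, $gA' = A'$ and $x \notin A'$. By induction, $g|_{A'}$ is a product of transvections of $A'$. The same formulas define transvections of $A$ that fix $x$ and $y$, and their product is $g$.
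\end{proof}

The group $\Sp(\Lambda) = \{M \in \Sp(V) : M\Lambda = \Lambda\}$ preserves $\Lambda^\perp$, so it acts on $K$.

\begin{proposition}\label{prop:lift}
The map $\Sp(\Lambda) \to \Sp(K)$ is surjective.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:gen}, it suffices to lift $\tau_{w,q}$. Represent $w$ by $\mu \in \Lambda^\perp$, so that $q\mu \in \Lambda$, and put
\[
Mv = v + qE(v,\mu)\mu .
\]
This map is symplectic, with inverse $v \mapsto v - qE(v,\mu)\mu$. Both maps send $\Lambda$ into $\Lambda$, because $E(\Lambda,\mu) \subset \Z$. For $v \in \Lambda^\perp$, the integer $qE(v,\mu)$ represents $b_q(v+\Lambda,w)$, so $M$ induces $\tau_{w,q}$.
\end{proof}

\subsection{Realization of Clifford gates}

\begin{proof}[Proof of Theorem \ref{thm:cliff}]
Conjugation on $\Heis/\U(1) = K$ preserves commutators, so it defines a homomorphism $\Cliff \to \Sp(K)$. Its kernel is $\Heis$. To see this, let $R$ lie in the kernel. Then $RT_\mu R^{-1} = \chi(\mu)T_\mu$ on $\code$ for a character $\chi$ of $K$. By nondegeneracy, $\chi = e^{-2\pi i E(\kappa,\cdot)}$ for some $\kappa \in \Lambda^\perp$. Thus $T_\kappa^{-1}R$ commutes with $\Heis$, and it is a scalar by Schur's lemma.

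If $U \in \Nor$ has linear part $M$, then $M \in \Sp(\Lambda)$ by \eqref{eq:conj}. By the same formula and Proposition \ref{prop:unitary}, $U|_\code$ is a Clifford gate acting on $K$ as $M$ does.

Conversely, let $M \in \Sp(\Lambda)$. The map $\lambda \mapsto \nu(\lambda)/\nu(M\lambda)$ is a character of $\Lambda$, so it equals $e^{-2\pi i E(u,M\lambda)}$ for some $u \in V$. By \eqref{eq:conj}, the operator $T_uQ_M$ conjugates $S_\lambda$ to $S_{M\lambda}$, so it lies in $\Nor$.

The image of $\Nor$ is therefore a subgroup of $\Cliff$ that maps onto $\Sp(K)$, by Proposition \ref{prop:lift}. It contains the kernel $\Heis$, so it is all of $\Cliff$.
\end{proof}

A Gaussian unitary is \defn{passive}, in the sense of \cite{MR}, if its linear part is orthogonal. Let $\Cliff^{\mathrm{passive}}$ be the group of gates induced by passive elements of $\Nor$. The automorphism group of the polarized abelian variety is $\Aut(X,L) = \Sp(\Lambda) \cap \mathrm{O}(V)$.

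\begin{corollary}\label{cor:passive}
The group $\Cliff^{\mathrm{passive}}/\Heis$ is isomorphic to the image of $\Aut(X,L) \to \Sp(K)$. If $d_1 \ge 3$, it is isomorphic to $\Aut(X,L)$.
\end{corollary}

\begin{proof}
By the preceding proof, the linear parts of passive elements of $\Nor$ are exactly the elements of $\Aut(X,L)$, and the kernel of $\Cliff^{\mathrm{passive}} \to \Sp(K)$ is $\Heis$. This proves the first claim. Since $d_1^{-1}\Lambda \subset \Lambda^\perp$, an element of the finite group $\Aut(X,L)$ acting trivially on $K$ is congruent to the identity modulo $d_1$. By Minkowski's lemma, an integer matrix of finite order that is congruent to the identity modulo some $d \ge 3$ is the identity; see \cite[Corollary 5.1.10]{BL}.
\end{proof}

\section{Error correction}\label{sec:noise}

Throughout this section we assume that $\Lambda \ne \Lambda^\perp$, since otherwise decoding never fails.

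\subsection{Decoders}

A displacement error $v \in V$ is observed only modulo $\Lambda^\perp$, and correcting it requires its class modulo $\Lambda$.

\begin{definition}
A \defn{decoder} is a measurable section $\Dec$ of the projection $V/\Lambda \to V/\Lambda^\perp$. Its \defn{failure set} is
\[
Z_\Dec = \{v \in V : \Dec(v+\Lambda^\perp) \ne v+\Lambda\}.
\]
The \defn{fragility} of the code under a probability measure $\rho$ on $V$ is $\Frag_\rho(\Lambda) = \inf_\Dec \rho(Z_\Dec)$.
\end{definition}

Put $\Delta = \Lambda^\perp \setminus \Lambda$, and note that $\Delta = -\Delta$. If $\mu \in \Delta$, then $v$ and $v-\mu$ have the same class modulo $\Lambda^\perp$ and different classes modulo $\Lambda$. Hence, for every decoder $\Dec$,
\begin{equation}\label{eq:pair}
v \in Z_\Dec \quad\text{or}\quad v - \mu \in Z_\Dec \qquad \text{for all } v \in V \text{ and } \mu \in \Delta.
\end{equation}

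\subsection{Weak Gaussian noise}

Let
\[
\ell = \min_{\mu \in \Delta}|\mu|, \qquad \Sigma = \{\mu \in \Delta : |\mu| = \ell\}, \qquad N = |\Sigma|.
\]
Let $\rho_\sigma$ be the measure with density $(2\pi\sigma^2)^{-n}e^{-|v|^2/2\sigma^2}$, and write $\Frag_\sigma$ for $\Frag_{\rho_\sigma}$. Denote the standard Gaussian tail by $\Psi(x) = (2\pi)^{-1/2}\int_x^\infty e^{-s^2/2}\,ds$.

\begin{theorem}\label{thm:noise}
There is $b>0$ such that, as $\sigma \to 0$,
\[
\Frag_\sigma(\Lambda) = N\,\Psi\Big(\frac{\ell}{2\sigma}\Big)\big(1+O(e^{-b/\sigma^2})\big)
\sim \frac{2N\sigma}{\ell\sqrt{2\pi}}\exp\Big(-\frac{\ell^2}{8\sigma^2}\Big).
\]
\end{theorem}

The theorem follows from an estimate that does not depend on the noise being Gaussian. Since $\Delta$ lies in a lattice, we can choose $\e>0$ such that distinct vectors of $\Sigma$ are at distance at least $4\e$, and $|\mu|^2 \ge \ell^2+4\e^2$ for all $\mu \in \Delta\setminus\Sigma$. Set
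\[
r^2 = \tfrac14\ell^2+\e^2, \qquad B = \{v \in V : |v|<r\}, \qquad H_\mu = \{v \in V : |v-\mu|<|v|\}.
\]

\begin{proposition}\label{prop:sandwich}
If $\rho$ has a density $f(v)$ that is a nonincreasing function of $|v|$, then
\[
\Big|\Frag_\rho(\Lambda) - \sum_{\mu \in \Sigma}\rho(H_\mu)\Big| \le N\rho(V\setminus B).
\]
\end{proposition}

\begin{proof}
Call two points of $B$ \emph{partners} if their difference lies in $\Delta$. If $v$ and $v-\mu$ are partners, the parallelogram law gives
\[
0 \le \big|v-\tfrac12\mu\big|^2 = \tfrac12|v|^2+\tfrac12|v-\mu|^2-\tfrac14|\mu|^2 < \e^2 - \tfrac14(|\mu|^2-\ell^2).
\]
By the choice of $\e$, this forces $\mu \in \Sigma$ and $|2v-\mu|<2\e$, and at most one $\mu$ has these properties. Thus each point of $B$ has at most one partner.

For $\mu \in \Sigma$, let $C_\mu = B \cap H_\mu$. A point of $C_\mu$ has the shorter partner $v-\mu$, and a point of $C_\mu-\mu$ has the longer partner $v+\mu$. By uniqueness of partners, the $2N$ sets $C_\mu$ and $C_\mu-\mu$ are pairwise disjoint. Let $C = \bigcup_{\mu \in \Sigma} C_\mu$, which is the set of all points of $B$ with a shorter partner.

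Let $Z$ be the failure set of an arbitrary decoder. Since $f(v-\mu) \ge f(v)$ on $C_\mu$, disjointness and \eqref{eq:pair} give
\[
\rho(Z) \ge \sum_{\mu \in \Sigma}\int_{C_\mu}\big(\mathbf{1}_Z(v)f(v) + \mathbf{1}_Z(v-\mu)f(v-\mu)\big)\,dv \ge \rho(C).
\]
Next, consider the decoder that chooses a shortest vector in each class modulo $\Lambda^\perp$, with ties broken lexicographically. If it fails at $v \in B$, then it has chosen $v-\mu$ with $\mu \in \Delta$ and $|v-\mu| \le |v|$. Equality holds only on a countable union of hyperplanes, so almost every such $v$ lies in $C$. Altogether,
\[
\rho(C) \le \Frag_\rho(\Lambda) \le \rho(C)+\rho(V\setminus B).
\]
Since $C_\mu \subset H_\mu \subset C_\mu \cup (V\setminus B)$, we also have
\[
\rho(C) \le \sum_{\mu \in \Sigma}\rho(H_\mu) \le \rho(C)+N\rho(V\setminus B).
\]
The result follows by comparing the last two displays.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
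For $\mu \in \Sigma$, the half-space $H_\mu$ lies at distance $\ell/2$ from the origin. By the standard asymptotic $\Psi(x) \sim e^{-x^2/2}/(x\sqrt{2\pi})$,
\[
\rho_\sigma(H_\mu) = \Psi\Big(\frac{\ell}{2\sigma}\Big) \sim \frac{2\sigma}{\ell\sqrt{2\pi}}\,e^{-\ell^2/8\sigma^2}.
\]
Define $\theta \in (0,1)$ by $\theta r^2 = \tfrac14\ell^2+\tfrac12\e^2$. Markov's inequality gives
\[
\rho_\sigma(V\setminus B) \le e^{-\theta r^2/2\sigma^2}\int_V e^{\theta|v|^2/2\sigma^2}\,d\rho_\sigma
= (1-\theta)^{-n}\,e^{-\ell^2/8\sigma^2}\,e^{-\e^2/4\sigma^2}.
\]
Proposition \ref{prop:sandwich} now proves the theorem, with any $0<b<\e^2/4$.
\end{proof}

\subsection{Geometric interpretation}

The projection $V/\Lambda \to V/\Lambda^\perp$ is the polarization isogeny of $(X,L)$, and its kernel is $K$. Thus $1-\Frag_\sigma(\Lambda)$ is the robustness of $(X,L)$ in the terminology of \cite{MR}. The number $\ell$ is the distance in $X$ from the origin to $K\setminus\{0\}$, and $N$ is the number of geodesic segments that realize this distance.

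\begin{remark}
It is necessary to count segments, as \cite[Theorem 7.6]{MR} does. The introduction of \cite{MR} describes $N$ as the number of points of $K$ at distance $\ell$, which can be smaller. For the square qubit code $\Lambda = \sqrt2\,\Z^2$, the four vectors $(\pm1/\sqrt2,0)$ and $(0,\pm1/\sqrt2)$ represent only two points of $K$, and the correct coefficient is $N=4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Artin}
E.~Artin, \emph{Geometric Algebra}, Interscience, 1957.

\bibitem{Bargmann}
V.~Bargmann, On a Hilbert space of analytic functions and an associated integral transform, Parts I and II, \emph{Comm. Pure Appl. Math.} \textbf{14} (1961), 187--214, and \textbf{20} (1967), 1--101.

\bibitem{BL}
C.~Birkenhake and H.~Lange, \emph{Complex Abelian Varieties}, 2nd ed., Springer, 2004.

\bibitem{Brasch}
H.-J.~Brasch, Lifting level $D$-structures of abelian varieties, \emph{Arch. Math.} \textbf{60} (1993), 553--562.

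\bibitem{BFC}
A.~G.~Burchards, S.~T.~Flammia, and J.~Conrad, Fiber bundle fault tolerance of GKP codes, arXiv:2410.07332.

\bibitem{CA}
S.~Chakraborty and V.~V.~Albert, Stabilizer codes over general phase spaces, arXiv:2610.04694.

\bibitem{CEA}
J.~Conrad, J.~Eisert, and F.~Arzani, Gottesman--Kitaev--Preskill codes: a lattice perspective, \emph{Quantum} \textbf{6} (2022), 648.

\bibitem{Folland}
G.~B.~Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{Forney}
G.~D.~Forney, Jr., Lower bounds on error probability in the presence of large intersymbol interference, \emph{IEEE Trans. Commun.} \textbf{20} (1972), 76--77.

\bibitem{GKP}
D.~Gottesman, A.~Kitaev, and J.~Preskill, Encoding a qubit in an oscillator, \emph{Phys. Rev. A} \textbf{64} (2001), 012310.

\bibitem{Grochenig}
K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

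\bibitem{Klingenberg}
W.~Klingenberg, Symplectic groups over local rings, \emph{Amer. J. Math.} \textbf{85} (1963), 232--240.

\bibitem{KT}
M.~Korbel\'a\v{r} and J.~Tolar, Symmetries of finite Heisenberg groups for multipartite systems, arXiv:1210.6167.

\bibitem{LO}
F.~Luef and E.~Ortega, A time-frequency framework for GKP codes, arXiv:2609.10802.

\bibitem{MR}
M.~Mayrand and B.~Royer, Complex abelian varieties and quantum error correction: a mathematical framework for GKP codes, arXiv:2605.28784.

\bibitem{Rieffel}
M.~A.~Rieffel, Projective modules over higher-dimensional noncommutative tori, \emph{Canad. J. Math.} \textbf{40} (1988), 257--338.

\bibitem{Swaszek}
P.~F.~Swaszek, A lower bound on the error probability for signals in white Gaussian noise, \emph{IEEE Trans. Inform. Theory} \textbf{41} (1995), 837--841.

\end{thebibliography}

\end{document}
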